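\documentclass[12pt,leqno]{amsart}
\usepackage{times,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{notar}[theorem]{Notation and Remarks}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\bA{{\mathbf A}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\G{{\Gamma}}
\def\bs{{\backslash}}
\def\Spec{\operatorname{\textit{Spec}}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{trace}}

\begin{document}

\title[Quantum Equivalence from a Single Rotation]{Quantum Equivalent Magnetic Fields from a Single Rotation}
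\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gordon, Kirwin, Schueth and Webb: every Hermitian symmetric space of noncompact type and real dimension at least four covers arbitrarily many compact manifolds whose K\"ahler forms are quantum equivalent magnetic fields, although no two of their phase spaces are homeomorphic. We start from a lattice containing a rotation of order $q-1$, where $q$ is a power of~$2$. One matrix entry maps its congruence subgroup of level $4$ homomorphically onto $\F_q$, and the examples come from the additive subgroups of $\F_q$ of a fixed order. The proof uses neither strong approximation nor the classification of symmetric spaces, and it includes the reducible spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g,\omega)$ be a compact K\"ahler--Einstein manifold with Einstein constant $-1$, and regard $\omega$ as a magnetic field. A charged particle in this field is described classically by a Hamiltonian flow on $T^*M$. Its quantum energy levels are determined by the spectra of the Laplacians on the tensor powers of the canonical bundle. One may ask:
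\begin{itemize}
\item Can the classical phase space be recovered from the quantum energy levels?
\end{itemize}

C.~Gordon, W.~Kirwin, D.~Schueth and D.~Webb \cite{GKSW} showed that even its homeomorphism type cannot. For each Hermitian symmetric space $X$ of noncompact type and real dimension at least four, they obtained arbitrarily large families of compact quotients of $X$ with the same energy levels and pairwise non-homeomorphic cotangent bundles. Our purpose is to give a simple proof of this result, which is Theorem~\ref{main} below.

The difficulty lies in finding many lattices that satisfy the hypothesis of T.~Sunada's theorem \cite{Su} and are not isomorphic. In \cite{GKSW} they are taken from a theorem of D.~B.~McReynolds \cite{McR}. He builds lattices over suitable number fields, type by type, and uses strong approximation and the Chebotarev density theorem to map them onto finite groups containing large Heisenberg groups. He then pulls back the almost conjugate subgroups found by R.~Brooks, R.~Gornet and W.~Gustafson \cite{BGG}, and controls isometries among the resulting manifolds by an estimate of M.~Belolipetsky and A.~Lubotzky \cite{BLu} on conjugacy in the commensurator. Belolipetsky and B.~Linowitz \cite{BLi} later refined this method to obtain strong quantitative bounds.

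We replace these steps by a computation with matrices. A Hermitian symmetric space has a circle of rotations about each point, and A.~Borel's construction of cocompact lattices \cite{Bo63} can be arranged so that the lattice contains such a rotation $\rho$ of order $q-1$, where $q=2^{2m}$. Three observations then finish the proof.
\begin{enumerate}
\item A suitably reduced matrix entry is a homomorphism $\ell$ from the level $4$ subgroup onto $\F_q$, and conjugation by $\rho$ multiplies $\ell$ by a generator of $\F_q^\times$.
\item Consequently the spectra of the manifold with fundamental group $\ell^{-1}(W)$ depend only on the order of the additive subgroup $W\subset\F_q$. There are at least $2^{m^2}$ subgroups of order $2^m$.
\item Since $\ell$ is a \emph{linear} function of the matrix, at most $2^{Cm}$ of the groups $\ell^{-1}(W)$ are conjugate to any given one, with $C$ independent of $m$.
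\end{enumerate}
The plan of comparing a quadratic exponent with a linear one comes from \cite{BGG} and \cite{McR}; a related count of subspaces appears in \cite[\S5.4]{SG}. The simplification lies in (1), which takes the place of strong approximation and the Chebotarev theorem, and in (3), which takes the place of the estimate from \cite{BLu}. Like the earlier authors, we use Mostow rigidity to pass from conjugacy to isomorphism.

Section~2 contains the definitions and the three classical theorems on lattices that we quote. In Section~3 we prove the case of Sunada's theorem that we need, construct the lattices, and count them.

\section{Magnetic fields on locally symmetric spaces}

\subsection{Classical and quantum equivalence}\

Throughout, $X$ is a simply-connected Hermitian symmetric space of noncompact type, with metric normalized to have Einstein constant $-1$. It is a product of irreducible Hermitian symmetric spaces, say $r$ of them. The identity component $G_X$ of its isometry group acts holomorphically and is a product of $r$ noncompact simple Lie groups with trivial center \cite[Ch.~VIII]{He}. If $\Pi\subset G_X$ is a torsion-free cocompact lattice, then $M=\Pi\bs X$ is a compact K\"ahler manifold with fundamental group $\Pi$. It is an \emph{$X$-space}, that is, a compact locally symmetric space with universal cover~$X$.

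\begin{notar}\label{equiv}
We follow the conventions of \cite{GKSW}. Let $M$ be as above, with metric $g$ and K\"ahler form $\omega$.

(i) The \emph{phase space} of $(M,\omega)$ is $T^*M$ with the symplectic form $\Omega$ obtained by adding the pullback of $\omega$ to the standard one. Two such magnetic fields are \emph{classically equivalent} if a symplectomorphism of their phase spaces matches the kinetic energies $\frac12g(\xi,\xi)$.

(ii) The Levi-Civita connection induces a connection $\nabla$ on each tensor power $L^{\otimes k}$, $k\in\Z$, of the canonical bundle $L$. Write $\Spec(M,k)$ for the spectrum, with multiplicities, of $\Delta=-\tr\nabla^2$ on sections of $L^{\otimes k}$. The quantum Hamiltonian at $\hbar=1/k$ is
\[
\widehat H_k=\frac{\hbar^2}{2}\Bigl(\Delta+\frac R6\Bigr),
\]
where $R$ is the scalar curvature. Two magnetic fields are \emph{quantum equivalent} if their quantum Hamiltonians are isospectral for each $k$. As $R$ is the same constant on all $X$-spaces, it is enough that the spectra $\Spec(\cdot,k)$ agree for all $k$.
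\end{notar}

\subsection{Classical theorems on lattices}\

The following results are also treated in the textbook \cite{Mor}.

\begin{theorem}[Godement's criterion \cite{BHC,MT}]\label{god}
Let $\bA\subset\GL_N$ be an algebraic group over $\Q$ with semisimple identity component. If $1$ is the only unipotent element of $\bA(\Q)$, then $\bA(\Z)$ is a cocompact lattice in $\bA(\R)$.
\end{theorem}

\begin{theorem}[Mostow rigidity \cite{Mos}]\label{mos}
If $X$ is not the hyperbolic plane, every isomorphism between irreducible cocompact lattices in $G_X$ extends to an automorphism of the Lie group $G_X$.
\end{theorem}

\begin{theorem}[Borel density \cite{Bo60}]\label{den}
Every lattice in $G_X$ is dense for the Zariski topology that $G_X$ inherits from its adjoint representation.
\end{theorem}

The last theorem is needed only for reducible $X$, through the following standard consequence.

\begin{cor}\label{factors}
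At most $2^r$ subgroups of a lattice $\Pi\subset G_X$ are direct factors of $\Pi$.
\end{cor}

\begin{proof}
Let $\Pi=A\times B$. By Theorem~\ref{den}, the Zariski closures $\overline A$ and $\overline B$ in $G_X$ are normal, so each is a product of some of the $r$ simple factors. They commute with each other and hence intersect trivially. Therefore $A=\Pi\cap\overline A$, and there are at most $2^r$ possibilities for $\overline A$.
\end{proof}

\section{You can't hear an additive subgroup}

\subsection{The Sunada technique for the affine group}\

All nontrivial translations are conjugate in the affine group of the field $\F_q$. Groups of translations of equal order are therefore almost conjugate, and the usual trace argument for Sunada's theorem \cite{Su} becomes very short.

\begin{prop}\label{sunada}
Let $M=\Pi\bs X$ be as in Section~2, and let $w\mapsto t_w$ be a free action of the additive group of\/ $\F_q$ on $M$ by holomorphic isometries. Suppose that a holomorphic isometry $\rho$ of $M$ satisfies $\rho t_w\rho^{-1}=t_{\eta w}$ for all $w$, where $\eta$ generates $\F_q^\times$. Then for each $k\in\Z$ and each additive subgroup $W$, the spectrum $\Spec(W\bs M,k)$ depends on $W$ only through its order.
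\end{prop}

\begin{proof}
Holomorphic isometries act on the sections of $L^{\otimes k}$ and commute with $\Delta$. Thus they act on each eigenspace $V$, which is finite-dimensional. The corresponding eigenspace over $W\bs M$ is the subspace $V^W$ of invariants. Every $t_w$ with $w\ne0$ is conjugate to $t_1$ by a power of $\rho$, so
\[
\dim V^W=\frac1{|W|}\sum_{w\in W}\tr(t_w|_V)
=\frac{\dim V+(|W|-1)\tr(t_1|_V)}{|W|}.\qedhere
\]
\end{proof}

\subsection{Lattices containing a rotation}\

The construction in this subsection is Borel's \cite{Bo63}, carried out over a cyclotomic field in a basis that diagonalizes the rotations. For other explicit versions of it in the Hermitian case, see \cite{MS,PP}.

\begin{notar}\label{basis}
Let $D$ be an irreducible Hermitian symmetric space of noncompact type. Put $G=G_D$ and $d=\dim G$, and let $\fg=\fk\oplus\fs$ be a Cartan decomposition of the Lie algebra of $G$. We identify $G$ with the identity component of $\Aut(\fg)$, which has finite index.

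(i) The complex structure on $\fs$ is $\ad Z$ for an element $Z$ of the center of $\fk$ \cite[Ch.~VIII]{He}. The centralizer of $Z$ in the compact form $\fg_c=\fk\oplus i\fs$ is $\fk$. Hence a maximal abelian subalgebra $\ft$ of $\fk$, which necessarily contains $Z$, is maximal abelian in $\fg_c$. Choose a Chevalley basis $\{h_j,e_\alpha\}$ of $(\fg_\C,\ft_\C)$ in which the conjugation with respect to $\fg_c$ is given by
\[
h_j\mapsto-h_j,\qquad e_\alpha\mapsto-e_{-\alpha}.
\]
(For any Chevalley basis these formulas define a compact form, in which the $ih_j$ span a maximal abelian subalgebra, and all such pairs are conjugate. See \cite[\S25]{Hu} and \cite[Ch.~III]{He}.) We use this basis to identify $\fg_\C$ with $\C^d$, so that $G\subset\Aut(\fg)\subset\GL_d(\C)$. The structure constants are integers, and the above conjugation is $v\mapsto T\bar v$ for an integer matrix~$T$.

(ii) The matrix of $\ad Z$ is diagonal, with entries $in_1,\dots,in_d$, where $n_a\in\{-1,0,1\}$. For $z\in\C^\times$ set
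\[
\delta(z)=\operatorname{diag}(z^{n_1},\dots,z^{n_d})\in\Aut(\fg_\C).
\]
The \emph{rotations} $\delta(e^{i\theta})=\exp(\theta\ad Z)$, $\theta\in\R$, lie in $G$, and $\delta(-1)$ is the Cartan involution. Since $T$ exchanges opposite root spaces, $T\delta(z)=\delta(z^{-1})T$.

(iii) For real $u\neq0$, let $A_u$ be the group of automorphisms of $\fg_\C$ that commute with the antilinear map
\[
\sigma_u(v)=\delta(u)T\bar v.
\]
The maps $\sigma_1$ and $\sigma_{-1}$ are the conjugations with respect to $\fg_c$ and $\fg$. Thus $A_1=\Aut(\fg_c)$ and $A_{-1}=\Aut(\fg)$. For $t>0$ we have $\delta(t)\sigma_u\delta(t)^{-1}=\sigma_{t^2u}$, and so
\begin{equation}\label{scale}
\delta(t)A_u\delta(t)^{-1}=A_{t^2u}.
\end{equation}
In particular, $A_u$ is compact for $u>0$ and conjugate to $\Aut(\fg)$ for $u<0$.
\end{notar}

\begin{nota}\label{cyc}
Given an integer $m\ge3$, put
\[
q=2^{2m},\qquad \zeta=e^{2\pi i/(q-1)},\qquad \OO=\Z[\zeta],\qquad \rho=\delta(\zeta).
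\]
Then $\OO$ is the ring of integers of $E=\Q(\zeta)$, hence a Dedekind domain. Fix a prime ideal $\fp$ of $\OO$ containing $2$. Since $x^{q-1}-1$ has no repeated roots in characteristic $2$, the residue class of $\zeta$ has order $q-1$. Therefore $\OO/\fp=\F_q$, and the class of $\zeta$ generates $\F_q^\times$.
\end{nota}

\begin{prop}\label{lattice}
For $s\in\{1,2\}$, there are a group $\Lambda\subset\GL_d(\OO)$ containing $\rho$ and injective homomorphisms $\phi_j:\Lambda\to G$, $1\le j\le s$, such that{\rm:}
\begin{itemize}
\item[(i)] $\phi=(\phi_j)_{j\le s}$ maps $\Lambda$ onto an irreducible cocompact lattice in $G^s$;
\item[(ii)] $\phi_1$ is conjugation by an element of $\GL_d(\C)$;
\item[(iii)] only finitely many $x\in\Lambda$ have $x_{ab}=0$ for all $a,b$ with $n_a\neq n_b$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\nu$ be the degree of the totally real field $F=E\cap\R$. As $2\nu=[E:\Q]\ge[\F_q:\F_2]=2m$, we have $\nu>s$. Extend the real embeddings of $F$ to automorphisms $\iota_1=\mathrm{id},\iota_2,\dots,\iota_\nu$ of $E$. These commute with complex conjugation and identify $E\otimes_\Q\R$ with $\C^\nu$. Since $F$ is dense in $F\otimes_\Q\R=\R^\nu$, there is $u\in F$ such that $u_j=\iota_j(u)$ is negative for $j\le s$ and positive for $j>s$.

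Regard $E^d$ as a vector space over $\Q$, with coordinates given by a $\Z$-basis of $\OO^d$. Let $\bA$ be the algebraic group of its linear automorphisms that preserve the Lie bracket and commute with both $\sigma_u$ and multiplication by $\zeta$. Then
\[
\bA(\Z)=A_u\cap\GL_d(\OO),\qquad
\bA(\R)=A_{u_1}\times\dots\times A_{u_\nu},
\]
and $\bA(\Q)=A_u\cap\GL_d(E)$ is embedded in $\bA(\R)$ by $x\mapsto(\iota_j(x))_j$. If $x\in\bA(\Q)$ is unipotent, then $\iota_\nu(x)$ is a unipotent element of the compact group $A_{u_\nu}$, so $x=1$. By Theorem~\ref{god}, $\bA(\Z)$ is a cocompact lattice in $\bA(\R)$. It remains one after we project away the compact factors $A_{u_j}$, $j>s$.

For $j\le s$ put $t_j=|u_j|^{1/2}$ and
\[
\phi_j(x)=\delta(t_j)^{-1}\iota_j(x)\,\delta(t_j).
\]
By \eqref{scale}, $\phi_j$ embeds $\bA(\Z)$ in $\Aut(\fg)$. Let $\Lambda$ be the finite-index subgroup of $\bA(\Z)$ on which all the $\phi_j$ take values in $G$. It contains $\rho$, because $\rho$ commutes with $\sigma_u$ and $\phi_j(\rho)=\delta(\iota_j(\zeta))$ is a rotation. The cocompact lattice $\phi(\Lambda)$ is irreducible since it projects injectively to each factor. This proves (i), and (ii) is clear.

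If $x$ is as in (iii), then each $\phi_j(x)$ has the same vanishing entries and so commutes with $\delta(-1)$. It also commutes with $\sigma_{-1}$, hence with $\sigma_1$. Thus $\phi(x)$ lies in the compact group $(G\cap A_1)^s$, which meets the lattice $\phi(\Lambda)$ in a finite set.
\end{proof}

\subsection{A matrix entry as a homomorphism}\label{entry}\

With $\Lambda$ as in Proposition~\ref{lattice}, let
\[
\G=\{\gamma\in\Lambda:\gamma\equiv1\bmod 4\OO\}.
\]
This is a normal subgroup of finite index. It acts faithfully on the free abelian group $\OO^d$ and trivially modulo $4$, so it is torsion-free by Minkowski's lemma.

Let $\fa\subset\OO$ be the ideal generated by all entries $\gamma_{ab}$ with $\gamma\in\G$ and $n_a\neq n_b$. Since $\G$ is infinite, Proposition~\ref{lattice}(iii) shows that $\fa\ne0$. We may therefore identify the $\OO$-module $\fa/\fp\fa$ with $\OO/\fp=\F_q$. Some generator of $\fa$ lies outside $\fp\fa$; fix its position $(a,b)$. On the $\OO$-span of $\G$ in the matrix ring $M_d(\OO)$, define the $\OO$-linear function
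\[
\ell(x)=x_{ab}\bmod\fp\fa\ \in\ \F_q .
\]

\begin{prop}\label{hom}
The function $\ell$ restricts to a homomorphism of\/ $\G$ onto the additive group of\/ $\F_q$. Moreover, there is a generator $\eta$ of\/ $\F_q^\times$ with $\ell(\rho\gamma\rho^{-1})=\eta\,\ell(\gamma)$ for all $\gamma\in\G$.
\end{prop}

\begin{proof}
For elements $\gamma=1+x$ and $\gamma'=1+y$ of $\G$ we have
\[
(\gamma\gamma')_{ab}=\gamma_{ab}+\gamma'_{ab}+\sum_j x_{aj}y_{jb}.
\]
All entries of $x$ and $y$ lie in $\fp$. For each $j$, either $n_j\neq n_a$ or $n_j\ne n_b$, so one of $x_{aj}$, $y_{jb}$ lies in $\fa$. Hence the sum lies in $\fp\fa$, and $\ell$ is a homomorphism.

Conjugation by $\rho$ multiplies the $(a,b)$ entry by $\zeta^{n_a-n_b}$. The exponent is $\pm1$ or $\pm2$, and $q-1$ is odd, so the residue class $\eta$ of this number generates $\F_q^\times$. The image $\ell(\G)$ is nonzero and stable under multiplication by $\eta$. It is therefore all of $\F_q$.
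\end{proof}

For an additive subgroup $W\subset\F_q$, put $\G_W=\{\gamma\in\G:\ell(\gamma)\in W\}$. Note that $\ell(\G_W)=W$.

\begin{prop}\label{count}
Fix an additive subgroup $U\subset\F_q$.
\begin{itemize}
\item[(i)] There are at most $q^{d^2}$ subgroups $W$ for which $\G_W$ is conjugate to $\G_U$ in $\GL_d(\C)$.
\item[(ii)] If $D^s$ is not the hyperbolic plane, there are at most $2q^{d^2}$ subgroups $W$ for which $\G_W$ is isomorphic to $\G_U$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $P\subset M_d(\OO)$ be the $\OO$-span of $\G_U$. If $c\,\G_Uc^{-1}=\G_W$, then $cPc^{-1}$ is the $\OO$-span of $\G_W$. Thus
\[
x\mapsto\ell(cxc^{-1})
\]
is a well-defined $\OO$-linear map $P\to\F_q$. This map determines $W$, since it carries $\G_U$ onto $W$. As a submodule of $\OO^{d^2}$, the module $P$ is isomorphic to a direct sum of at most $d^2$ ideals of the Dedekind domain $\OO$. Hence $\dim_{\F_q}P/\fp P\le d^2$, and there are at most $q^{d^2}$ linear maps $P\to\F_q$.

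(ii) If $\G_W\cong\G_U$, then by Theorem~\ref{mos} some automorphism of $G^s$ carries $\phi(\G_U)$ to $\phi(\G_W)$. This automorphism permutes the simple factors, and every automorphism of the adjoint group $G$ is conjugation by its differential, an element of $\Aut(\fg)\subset\GL_d(\C)$. So $\phi_1(\G_W)$, and with it $\G_W$, is conjugate in $\GL_d(\C)$ to $\phi_j(\G_U)$ for some $j\le s$. By (i), each of these $s\le2$ conjugacy classes contains at most $q^{d^2}$ of the groups $\G_W$.
\end{proof}

\subsection{Construction of the examples}

\begin{theorem}[Gordon--Kirwin--Schueth--Webb]\label{main}
Suppose that the simply-connected Hermitian symmetric space $X$ of noncompact type has real dimension at least four. For every $N$ there are $X$-spaces $M_1,\dots,M_N$, with K\"ahler forms $\omega_1,\dots,\omega_N$, such that the $(M_i,\omega_i)$ are mutually quantum equivalent and the groups $\pi_1(M_i)$ are pairwise non-isomorphic. In particular, no two of the $M_i$ are isometric, no two of the phase spaces $(T^*M_i,\Omega_i)$ are homeomorphic, and no two of the magnetic fields are classically equivalent.
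\end{theorem}

\begin{proof}
Write $X=D^s\times Y$, where $D$ is irreducible, $s\in\{1,2\}$, the space $D^s$ is not the hyperbolic plane, and $Y$ may be a point. To do so, take $s=1$ if some irreducible factor of $X$ is not the hyperbolic plane. Otherwise $X$ is a product of at least two hyperbolic planes, and we take $s=2$. Fix a torsion-free cocompact lattice $\Sigma\subset G_Y$, for instance the product of the lattices $\phi(\G)$ constructed above, with $s=1$, for the irreducible factors of $Y$.

Given $m\ge3$, form the groups $\G_W$ for $D^s$ and set
\[
\Pi_W=\phi(\G_W)\times\Sigma,\qquad M_W=\Pi_W\bs X.
\]
Each $\Pi_W$ is a torsion-free cocompact lattice in $G_X$. By Proposition~\ref{hom}, the group $\Pi_{\F_q}/\Pi_{\{0\}}\cong\F_q$ acts freely on $M_{\{0\}}$ by holomorphic isometries, and $M_W=W\bs M_{\{0\}}$. By the same proposition, $(\phi(\rho),1)\in G_X$ normalizes $\Pi_{\{0\}}$ and induces a holomorphic isometry of $M_{\{0\}}$ that conjugates the action of $w$ to that of $\eta w$. Proposition~\ref{sunada} now shows that the $M_W$ with $|W|=2^m$ are mutually quantum equivalent.

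There are at least $2^{m^2}$ such $W$: identify $\F_q$ additively with $\F_2^m\oplus\F_2^m$ and take the graphs of the linear maps $\F_2^m\to\F_2^m$. If $\Pi_W\cong\Pi_U$, then $\G_W$ is isomorphic to a direct factor of $\Pi_U$. For fixed $U$, Corollary~\ref{factors} leaves at most $2^r$ possible isomorphism types for $\G_W$, and by Proposition~\ref{count}(ii) each type occurs for at most $2q^{d^2}$ subgroups $W$. Thus the groups $\Pi_W$ with $|W|=2^m$ fall into at least
\[
\frac{2^{m^2}}{2^{r+1}q^{d^2}}=2^{\,m^2-2d^2m-r-1}
\]
isomorphism classes. Since $d$ and $r$ do not depend on $m$, this number exceeds $N$ for large $m$, and we choose the $M_i$ from $N$ different classes. The last assertion of the theorem follows because $\pi_1(T^*M_i)\cong\pi_1(M_i)$.
\end{proof}

\begin{remark}
The degree of $\Q(\zeta)$ grows very quickly with $m$, and we have made no attempt to control the volumes of the examples. The argument therefore does not recover the estimates of \cite{McR} and \cite{BLi} for the size of isospectral families in terms of volume. Those estimates play no role in Theorem~\ref{main}.
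\end{remark}

\end{document}
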